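# Finite linear models for smooth projective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every smooth projective variety is cut out in a product of Grassmannians by finitely many equations and finitely many higher relations, all with values in homogeneous bundles. For a given embedding, the only obstruction is the class of the tangent bundle in K-theory. As a consequence, genus-0 stable maps to an arbitrary target have a finite presentation by tautological bundles.

## 1. Introduction

The Virasoro conjecture [EHX] concerns the Gromov–Witten invariants of all smooth projective varieties. X. Liu [L] proved in this generality that the derivative of its genus-1 part along the quantum volume element holds. Complete intersections were treated in [GZZ] and [O], and a proof of the whole conjecture has now been announced by Liu and Wang [LW].

A major question of the same generality remains. Levine and Pandharipande [LP] conjectured that Gromov–Witten classes always lie in the tautological cohomology of the moduli spaces of curves. This is known for complete intersections [ABPZ] and for varieties which degenerate to sufficiently simple pieces (see [Ra]). Complete intersections are accessible because they have a linear presentation: a vector space, a reductive group, and equations with values in a representation.

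We show that every smooth projective variety has such a presentation once finitely many higher relations are allowed. **This falls short of the Levine–Pandharipande conjecture. We obtain a finite presentation of the target, but no new relation among Gromov–Witten invariants.**

We work over $\mathbb C$. Let
$$Y=\prod_j \mathrm{Gr}(r_j,N_j),\qquad G=\prod_j GL_{r_j},\qquad V=\bigoplus_j \mathrm{Hom}(\mathbb C^{r_j},\mathbb C^{N_j}),\qquad S=\mathbb C[V].$$
Then $Y=U/G$, where $U\subset V$ consists of the tuples of injective maps. All modules carry a rational $G$-action, and all maps are equivariant. An $S$-module $M$ restricts to $U$ and descends to a sheaf $\widetilde M$ on $Y$.

A representation $W$ gives a homogeneous bundle $\mathcal W=\widetilde{S\otimes W}$. We normalize the action so that the standard representations give the tautological subbundles. Then $S$ is a polynomial representation of $G$, and $\mathcal W^\vee$ is globally generated whenever $W$ is polynomial. Complexes are graded homologically, $[j]$ raises degrees by $j$, and $\mathrm{Sym}$ denotes the graded symmetric algebra.

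A *finite model of length $\ell$* for a subvariety $X\subset Y$ is a dg algebra
$$B=S\otimes \mathrm{Sym}\big(W_1[1]\oplus\cdots\oplus W_\ell[\ell]\big),\tag{1}$$
with finite dimensional representations $W_i$ and an $S$-linear differential, such that $\widetilde B$ is a resolution of the quotient $\mathcal O_X$ of $\mathcal O_Y$. For $\ell=1$ this says that $X$ is the zero locus of a regular section of $\mathcal W_1^\vee$. Our main result is the following.

**Theorem 1.1.** *Let $X\subset Y$ be a smooth connected closed subvariety of dimension $n\ge1$. The following are equivalent.*

1. *$X$ has a finite model.*
2. *The class $[T_X]$ lies in the image of $K_0(Y)\to K_0(X)$.*
3. *$X$ has a finite model of length at most $4n+2$ in which every $W_i$ is polynomial.*

For example, a curve $C$ has $K_0(C)=\mathbb Z\oplus\mathrm{Pic}(C)$. Hence a smooth curve in projective space has a finite model exactly when $K_C\cong\mathcal O_C(m)$ for some $m$. This includes canonical curves of every genus. Changing the embedding always removes the obstruction.

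**Corollary 1.2.** *Every smooth connected projective variety of dimension $n\geq 1$ has a finite model of length at most $4n+2$, with polynomial $W_i$, in the product of a projective space and a Grassmannian.*

Let $\pi:\mathcal C\to\mathcal M$ and $f:\mathcal C\to Y$ be the universal curve and the universal map over the smooth stack $\mathcal M=\overline{\mathcal M}_{0,k}(Y,\beta)$.

**Corollary 1.3.** *Suppose $X\subset Y$ has a finite model with polynomial $W_i$. Then the sheaves $\mathcal E_i=\pi_*f^*\mathcal W_i^\vee$ are vector bundles. The derived stack [STV] of $k$-pointed genus-0 stable maps to $X$ whose class in $Y$ is $\beta$ is the relative spectrum of a dg algebra*
$$\mathrm{Sym}_{\mathcal O_{\mathcal M}}\big(\mathcal E_1^\vee[1]\oplus\cdots\oplus\mathcal E_\ell^\vee[\ell]\big).$$

Resolutions like (1) with infinitely many generators go back to Tate [Ta]. They were used globally by Ciocan-Fontanine and Kapranov [CK], following Kontsevich's idea of hidden smoothness [K]. By a theorem of Avramov [A], a finite $B$ cannot resolve the affine cone over $X$ unless that cone is a local complete intersection. So it is essential that exactness is required only over $U$.

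The idea of a finiteness obstruction in $K_0$ is due to Wall [W], and we use it in the form given by Thomason [Th]. Our use of Koszul complexes follows [TT] and [RS]. These ingredients are standard, but we do not know a reference for Theorem 1.1.

## 2. Properties of Tate resolutions

Let $I\subset S$ be the ideal of the closure of the preimage of $X$ in $U$, and put $R=S/I$. We first recall Tate's construction.

Start with $A^{(0)}=S$. Choose a finite dimensional subrepresentation $W_1\subset I$ which generates $I$, and let $A^{(1)}$ be its Koszul complex. Given $A^{(j)}$, choose a finite dimensional representation $W_{j+1}$ of cycles of degree $j$ which generates $H_j(A^{(j)})$. Set
$$A^{(j+1)}=A^{(j)}\otimes\mathrm{Sym}(W_{j+1}[j+1]),$$
with the differential sending each new generator to the corresponding cycle. By induction every $W_j$ is polynomial, and for $j\geq 1$ we have
$$H_0(A^{(j)})=R,\qquad H_i(A^{(j)})=0\quad(0<i<j).\tag{2}$$
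The complex $\widetilde A^{(j)}$ is acyclic away from $X$. Put $P_0=N^\vee_{X/Y}$, and $P_j=H_j(\widetilde A^{(j)})$ for $j\ge1$.

**Lemma 2.1.** *For $j\ge1$, the sheaf $P_j$ is a vector bundle on $X$, and there is an exact sequence*
$$0\to P_j\to\mathcal W_j|_X\to P_{j-1}\to0.\tag{3}$$
*For every $y\in X$ there is a quasi-isomorphism of dg $\mathcal O_{Y,y}$-algebras*
$$\widetilde A^{(j)}_y\longrightarrow \mathrm{Sym}_{\mathcal O_{X,y}}(P_{j,y}[j]),\tag{4}$$
*where the target has zero differential.*

**Proof:** The first map in (3) sends a cycle to its $\mathcal W_j$-component modulo $I$. The second is induced by the differential. Both are globally defined, so we may check the assertions on stalks.

Let $j=1$. Since $X$ and $Y$ are smooth, $\mathcal W_{1,y}$ has a basis in which some elements map to a regular sequence generating the ideal of $X$ and the others map to zero. Thus $\widetilde A^{(1)}_y$ is the tensor product of a resolution of $\mathcal O_{X,y}$ with an exterior algebra. This gives (3) and (4).

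Assume the lemma for $j$. The algebra $\widetilde A^{(j+1)}_y$ is semi-free over $\widetilde A^{(j)}_y$. Base change along (4) therefore gives a quasi-isomorphism
$$\widetilde A^{(j+1)}_y\longrightarrow\mathrm{Sym}_{\mathcal O_{X,y}}\big(P_{j,y}[j]\oplus(\mathcal W_{j+1}|_X)_y[j+1]\big).$$
The differential on the right is the surjection $(\mathcal W_{j+1}|_X)_y\to P_{j,y}$. It splits because $P_{j,y}$ is free. In characteristic zero, the symmetric algebra of a contractible complex is quasi-isomorphic to the base ring. What remains is the symmetric algebra on the kernel, placed in degree $j+1$. This proves (3) and (4) for $j+1$. $\Box$

Next we explain how maps on $Y$ are represented by actual maps of modules. Let $\delta$ be the product of the determinant characters of $G$. Its associated bundle is $\mathcal O_Y(-1)$. Choose sections $f_0,\dots,f_n$ of $\mathcal O_Y(1)$ with no common zero on $X$.

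Let $K^m$ be the Koszul complex over $S$ on $f_0^m,\dots,f_n^m$, so that
$$K^m_p=S\otimes\Lambda^p\mathbb C^{n+1}\otimes\delta^{mp},\qquad 0\le p\le n+1.$$
Write $K^m$ as the cone of $\epsilon:C^m\to S$, where $C^m_p=K^m_{p+1}$ for $0\le p\le n$. At each point of $X$, the complex $\widetilde K^m$ is contractible and $\widetilde\epsilon$ is a homotopy equivalence.

Let $D$ be $R$ or one of the algebras $A^{(j)}$ with $j\ge1$. We call a dg $D$-module *finite free* if its underlying graded module is $D\otimes W$ for a finite dimensional graded representation $W$. Such a module is semi-free, since $D$ lives in nonnegative degrees.

**Lemma 2.2.** *Let $F$ be a finite free $D$-module and $M$ a dg $D$-module. Then*
$$\varinjlim_m H_0\,\mathrm{Hom}_D(F\otimes_SC^m,M)^G\;=\;\mathbb H^0\big(Y,\mathcal Hom_{\widetilde D}(\widetilde F,\widetilde M)\big).$$

**Proof:** Put $Q=\mathrm{Hom}_D(F,M)$. The complex on the left is $\mathrm{Hom}_S(C^m,Q)^G$. The direct limit of $\mathrm{Hom}_S(C^m,Q)$ is the Čech complex of $Q$ with respect to $f_0,\dots,f_n$. Its invariant part is the Čech complex of $\widetilde Q$ on the affine open sets $\{f_i\neq0\}\subset Y$. These cover $X$, and $\widetilde Q$ is acyclic away from $X$. $\Box$

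Thus every class on the right comes from a chain map $F\otimes C^m\to M$ for all large $m$. Moreover, a chain map $F\to M$ whose class is zero becomes null-homotopic on $F\otimes C^m$ for large $m$.

## 3. Proof of the main theorem

We stop Tate's construction at a fixed stage and remove all remaining homology in one step. This requires a short finite free complex representing the bundle $P_j$.

We use the following theorem of Thomason [Th, Theorem 2.1 and Lemma 2.2]. Let $\mathcal T$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$. Suppose every object of $\mathcal D$ is a direct summand of an object of $\mathcal T$. Then an object of $\mathcal D$ belongs to $\mathcal T$ if and only if its class lies in the image of $K_0(\mathcal T)\to K_0(\mathcal D)$.

**Lemma 3.1.** *Let $P$ be a vector bundle on $X$ whose class comes from $K_0(Y)$. There is a finite free complex $E$ over $R$, concentrated in degrees $-n,\dots,n$, with $\widetilde E\simeq P$ in $D^b(X)$.*

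**Proof:** Let $\mathcal T\subset D^b(X)$ consist of the objects isomorphic to $\widetilde E$ for some finite free complex $E$ over $R$. By Lemma 2.2, a morphism between two such objects is represented by a chain map after $E$ is replaced by $E\otimes C^m$. Hence $\mathcal T$ is closed under cones.

The category $\mathcal T$ contains every $\mathcal O_X(m)$. These line bundles generate $D^b(X)$ under shifts, cones and direct summands, so Thomason's theorem applies. The map $K_0^G(V)\to K_0^G(U)=K_0(Y)$ is surjective. Therefore $K_0(Y)$ is generated by the bundles $\mathcal W$, and $P\in\mathcal T$.

It remains to bound the degrees. Suppose $E$ represents $P$ and lies in degrees $a,\dots,b$ with $a<-n$. Let $\iota:E_a[a]\to E$ be the inclusion of the lowest term. Its class lies in $\mathrm{Ext}_X^{-a}(\widetilde E_a,P)$, which is zero because $-a>n$. By Lemma 2.2, $\iota$ is null-homotopic on $E_a[a]\otimes C^m$ for large $m$. It therefore extends to a chain map
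$$\iota':E_a[a]\otimes_SK^m\longrightarrow E.$$
The cone of $\iota'$ still represents $P$, because $\widetilde K^m$ is contractible on $X$. It contains the contractible summand $E_a\xrightarrow{\mathrm{id}}E_a$ in degrees $a+1$ and $a$. Removing this summand leaves a finite free complex in degrees
$$a+1,\ \dots,\ \max(b,\,a+n+2).$$
Since $a+n+2\le1$, repeating this step gives a complex in degrees $-n,\dots,\max(b,1)$.

Its dual represents $P^\vee$ and has top degree at most $n$. Apply the same procedure to the dual, and then dualize back. The result lies in degrees $-n,\dots,n$. $\Box$

From now on assume condition 2 of Theorem 1.1, and set
$$s=2n+1,\qquad A=A^{(s)},\qquad P=P_s.$$
We have $[N_{X/Y}]=[T_Y|_X]-[T_X]$. So the sequences (3) show that $[P]$ comes from $K_0(Y)$. Fix $E$ as in Lemma 3.1, and let $e$ be the rank of $P$.

**Lemma 3.2.** *There is a finite free $A$-module $F$, with generators in degrees $-n,\dots,n$, such that $F\otimes_AR=E$. Moreover $H_0(\widetilde F)=P$. For $y\in X$, any $e$ cycles representing a basis of $P_y$ define a homotopy equivalence $\widetilde A_y^{\oplus e}\to\widetilde F_y$.*

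**Proof:** Let $J$ be the kernel of $A\to R$. By (2), $H_i(J)=0$ for $i<s$.

Let $E_{\le j}$ be the subcomplex of $E$ in degrees at most $j$, and suppose it has been lifted to $F_{\le j}$, where $j<n$. The kernel of the surjection $F_{\le j}\to E_{\le j}$ has a finite filtration with quotients $J\otimes W[i]$, where $i\ge-n$. So it has no homology in degrees below $s-n=n+1$. Consequently every cycle of degree $j$ in $E_{\le j}$ lifts to a cycle in $F_{\le j}$. Since $G$ is reductive, the differential on the generators of $E_{j+1}$ lifts equivariantly. This defines $F_{\le j+1}$, and hence $F$ by induction.

For a bounded below semi-free module over $\widetilde A_y$, the lowest nonzero homology is unchanged by tensoring with $H_0(\widetilde A_y)=\mathcal O_{X,y}$. Applied to $\widetilde F_y$, this shows that the natural map $H_0(\widetilde F)\to H_0(\widetilde E)=P$ is an isomorphism. Applied to the cone of $\widetilde A_y^{\oplus e}\to\widetilde F_y$, it shows that this cone is acyclic. A quasi-isomorphism of semi-free modules is a homotopy equivalence. $\Box$

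**Lemma 3.3.** *For all large $m$ there is a map of dg $A$-modules*
$$\phi:F':=F[s]\otimes_SC^m\longrightarrow A$$
*which induces the identity map from $H_s(\widetilde F')=P$ to $H_s(\widetilde A)=P$.*

**Proof:** Consider the complex $\mathcal H=\mathcal Hom_{\widetilde A}(\widetilde F[s],\widetilde A)$. By Lemma 3.2, its homology sheaves are
$$H_i(\mathcal H)=\mathcal Hom_{\mathcal O_X}\big(P,H_{i+s}(\widetilde A)\big).$$
By (4), the homology of $\widetilde A$ lies in degrees divisible by $s$. Thus $H_0(\mathcal H)=\mathcal End(P)$, and $H_i(\mathcal H)=0$ for $0<i<s$.

In the hypercohomology spectral sequence, the obstructions to lifting $\mathrm{id}_P$ to $\mathbb H^0(Y,\mathcal H)$ lie in subquotients of
$$H^{i+1}\big(X,H_i(\mathcal H)\big),\qquad i>0.$$
These groups vanish for $i<s$ by the preceding paragraph. They vanish for $i\ge s$ because $s>\dim X$. So $\mathrm{id}_P$ lifts, and Lemma 2.2 represents the lift by a map $\phi$. $\Box$

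**Proof of Theorem 1.1:** Condition 3 obviously implies condition 1.

Suppose $B$ is a finite model. The cotangent complex $\mathbb L_{X/Y}=N^\vee_{X/Y}[1]$ is then represented by $\Omega_{\widetilde B/Y}\otimes_{\widetilde B}\mathcal O_X$, whose term in degree $i$ is $\mathcal W_i|_X$. Hence
$$[N^\vee_{X/Y}]=\sum_i(-1)^{i-1}[\mathcal W_i|_X],$$
and condition 2 follows.

Now assume condition 2, and take $\phi$ from Lemma 3.3. Write $\sigma:F'\to F'[1]$ for the shift. Define
$$B=\mathrm{Sym}_A(F'[1]),\qquad d(\sigma u)=\phi(u)-\sigma(du)\quad(u\in F').$$
This gives a differential because $\phi$ is a chain map.

The generators of $F'$ lie in degrees $s-n,\dots,s+2n$. So $B$ has the form (1), and its new generators lie in degrees $n+2,\dots,4n+2$. Each new generating representation is a fixed representation tensored with $\delta^{mp}$ for some $p\ge1$. It is therefore polynomial when $m$ is large.

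We check that $\widetilde B$ resolves $\mathcal O_X$. We have $H_0(B)=R$, and away from $X$ the unit is a boundary. Let $y\in X$. By Lemma 3.2 there is a homotopy equivalence
$$\widetilde A_y^{\oplus e}[s]\longrightarrow\widetilde F'_y.$$
It induces a map of dg algebras
$$\widetilde A_y\otimes\mathrm{Sym}(\mathbb C^e[s+1])\longrightarrow\widetilde B_y.\tag{5}$$
By Lemma 3.3, the differentials of the $e$ new generators on the left represent a basis of $H_s(\widetilde A_y)=P_y$.

Filter both sides of (5) by symmetric degree in the new generators. Symmetric powers preserve homotopy equivalences in characteristic zero, so (5) is a quasi-isomorphism. Base change along (4) identifies its source, up to quasi-isomorphism, with
$$\mathrm{Sym}_{\mathcal O_{X,y}}\big(P_y[s]\oplus P_y[s+1]\big),$$
where the differential maps the second summand isomorphically onto the first. This algebra is quasi-isomorphic to $\mathcal O_{X,y}$. Thus condition 3 holds. $\Box$

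**Proof of Corollary 1.2:** Choose a very ample line bundle $L$ such that $T_X\otimes L$ is globally generated. Sections of $L$ and of $T_X\otimes L$ give a closed embedding of $X$ into $\mathbb P^N\times\mathrm{Gr}(n,N')$. Under this embedding, $L$ and $T_X\otimes L$ are the restrictions of the duals of the two tautological subbundles. Hence $T_X$ is the restriction of a vector bundle, and Theorem 1.1 applies. $\Box$

**Proof of Corollary 1.3:** Each $\mathcal W_i^\vee$ is globally generated and the curves have genus zero. So $R^1\pi_*f^*\mathcal W_i^\vee=0$, and $\mathcal E_i$ is a vector bundle.

The differential of $\widetilde B$ is a collection of multilinear maps among the bundles $\mathcal W_i^\vee$. Applying these maps to sections along the fibres of $\pi$ defines a differential on
$$\mathcal B=\mathrm{Sym}\Big(\bigoplus_i\mathcal E_i^\vee[i]\Big).$$
Evaluation of sections gives a map of dg algebras $f^*\widetilde B\to\pi^*\mathcal B$.

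The derived stack of stable maps to $X$ is the Weil restriction along $\pi$ of $\mathrm{Spec}\,f^*\widetilde B$. We have therefore constructed a morphism from $\mathrm{Spec}\,\mathcal B$ to this stack.

Let $B_{\le i}$ be the subalgebra generated over $S$ by $W_1,\dots,W_i$. Then $\mathrm{Spec}\,\widetilde B_{\le i}$ is the derived fibre, over the zero section, of the map
$$\mathrm{Spec}\,\widetilde B_{\le i-1}\longrightarrow\mathrm{Spec}\,\mathrm{Sym}(\mathcal W_i[i-1])$$
defined by the differential. The same description holds for $\mathcal B$, with $\mathcal E_i^\vee$ in place of $\mathcal W_i$.

Weil restriction preserves derived fibre products. Since $R\pi_*f^*\mathcal W_i^\vee=\mathcal E_i$, it sends $\mathrm{Spec}\,\mathrm{Sym}(f^*\mathcal W_i[j])$ to $\mathrm{Spec}\,\mathrm{Sym}(\mathcal E_i^\vee[j])$. Induction on $i$ shows that our morphism is an equivalence. $\Box$
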